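\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.3cm]{geometry}
\setlist{noitemsep,topsep=2pt}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0em}{}
\titlespacing*{\subsection}{0pt}{2ex}{.5em}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{COConj}{Coleman--Oort Conjecture}
\newtheorem*{Main}{Main Theorem}
\numberwithin{equation}{subsection}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Ag}{\mathsf{A}_g}
\newcommand{\Tg}{\mathsf{T}_g}
\newcommand{\Ug}{\mathsf{U}_g}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sp}{\mathrm{Sp}}
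\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
\textbf{\Large The Coleman--Oort conjecture:\\[3pt]
a short proof of the reduction to key cases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}\small
\textbf{Abstract.} We give a short proof of Moonen's reduction of the Coleman--Oort
conjecture to three cases. It works with a single geodesic disc, and needs neither the
theorem of Hain and de Jong--Zhang nor any classification of groups or domains.
\end{quote}

\section*{Introduction}

Coleman~\cite{Coleman} predicted that, once $g$ is large enough, only finitely many
smooth projective complex curves of genus~$g$ have a CM Jacobian. Write $\Ag$ for the
coarse moduli space of principally polarized abelian varieties of dimension~$g$
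over~$\mC$, write $\Tg^\circ\subset\Ag$ for the locus of Jacobians of smooth curves,
and $\Tg$ for its closure. As in~\cite{Moonen}, a subvariety $S\subset\Ag$ is said to
satisfy~(ST) if it is special, has positive dimension, lies in~$\Tg$ and
meets~$\Tg^\circ$. Tsimerman~\cite{Tsimerman} proved the Andr\'e--Oort conjecture
for~$\Ag$: the irreducible components of the Zariski closure of a set of CM points are
special. This turns Coleman's prediction into a geometric one, which is surveyed
in~\cite{MO}.

\begin{COConj}
For large~$g$, no subvariety of~$\Ag$ satisfies \textup{(ST)}.
\end{COConj}

The purpose of this note is to simplify the proof of the following result
of~\cite{Moonen}.

\begin{Main}[Moonen]
Fix $g\geq 8$, and suppose that infinitely many smooth complex curves of genus~$g$ have
a CM Jacobian. Then \textup{(ST)} is satisfied by some $S\subset\Ag$ that is
\begin{enumerate}[label=\textup{(\arabic*)}]
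\item a curve, or
\item a complete surface, or
\item a complete ball quotient.
\end{enumerate}
\end{Main}

Our argument applies for all $g\geq 3$, and it always ends in case (1) or~(2).

Moonen first passes to a \emph{minimal}~$S$, a step that we keep. He then applies a
theorem of Hain~\cite{Hain} and de Jong--Zhang~\cite{dJZ}, which rests on rigidity for
homomorphisms from higher rank lattices to mapping class groups. Its three alternatives
are analyzed by means of Satake diagrams, Baily--Borel boundary components and the
rational forms of classical groups.

We replace all of this by one construction. A commutator identity attaches to every
nonzero tangent vector of the domain that uniformizes~$S$ a disc in that domain,
consisting of the period matrices $\diag(\tau,\dots,\tau,i,\dots,i)$ in a suitable real
basis. If $S$ is not complete, such a disc can be defined over~$\mQ$, and minimality
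forces $S$ to be a curve. If $S$ is complete of dimension $\geq 3$, a disc in which
$\tau$ occurs at least twice can be moved off the decomposable and hyperelliptic loci.
This contradicts Royden's Schwarz lemma for Teichm\"uller space.

Several of the ideas have earlier sources. The discs are familiar from the polydisc
theorem for hermitian symmetric domains. It is known that non-complete Shimura varieties
receive maps from modular curves; see \cite{GMST}, Lemma~3.5. The affineness of the
hyperelliptic locus is exploited in \cite{dJZ} and~\cite{Moonen}. The comparison of
periods with the Teichm\"uller metric goes back to Kra~\cite{Kra} and
McMullen~\cite{McMullen}, and Proposition~\ref{prop:disc} is a version for discs of an
argument applied to Shimura curves in \cite{MVZ} and~\cite{Moller}. Yeung~\cite{Yeung}
excludes ball quotients of dimension $\geq 2$ that consist entirely of Jacobians of
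smooth non-hyperelliptic curves, using Satake's classification of embeddings and a
theorem of Antonakoudis~\cite{Antonakoudis}.

We do not claim the removal of case~(3) as new. Theorem~1.4 of Chen's recent
preprint~\cite{Chen} states that even case~(1) alone suffices. According to the outline
in Section~1.3 of that paper, on which our comparison is based, the proof first reduces
to a complete surface, with the help of an extension argument in Teichm\"uller space,
and then studies a singular fibre. We do not treat that last step. Since we lift only
one disc to Teichm\"uller space, we need no extension argument, and no rigidity theorem
for lattices or for higher-dimensional domains.

\section{Hodge loci and diagonal discs}

\subsection{}\label{ssec:Hodge}
Let $V=\mR^{2g}$, with its standard lattice, $\mQ$-structure and symplectic
form~$\psi$. The Siegel space $\fH=\fH(V)$ is the set of complex structures~$J$ on~$V$
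for which $\psi(v,Jw)$ is an inner product. It is a subset of~$\mathfrak{sp}(V)$, on
which $\Sp(V)$ acts by conjugation. Let $\pi\colon\fH\to\Ag$ be the quotient map.

We recall the usual description of special subvarieties (\cite{MO}, Section~3). Let
$G\subset\Sp(V)$ be a connected algebraic subgroup defined over~$\mQ$, and put
$\fg=\Lie\,G(\mR)$. A connected component~$X$ of $\fH\cap\fg$ is called a \emph{Hodge
locus}. It is a closed complex submanifold of~$\fH$ and a single orbit of the identity
component~$G(\mR)^+$, with tangent spaces
\[
T_JX=\{Y\in\fg \mid YJ=-JY\}.
\]
The group~$G$ is then reductive, and conjugation by any $J\in X$ is a Cartan involution
of~$G_\mR$. The special subvarieties of~$\Ag$ are the images~$\pi(X)$. Whenever a Hodge
locus is called~$X$, the letters $G$ and~$\fg$ have this meaning.

\subsection{}\label{ssec:minimal}
A Hodge locus~$X$ of positive dimension is \emph{minimal} if all Hodge loci properly
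contained in it are points. Intersecting the groups, we see that the connected
components of an intersection of two Hodge loci are Hodge loci. Hence:
\begin{enumerate}[label=(M)]
\item If $X$ is minimal and $X'$ is any Hodge locus, then $X\subset X'$ or $X\cap X'$
is discrete.
\end{enumerate}

\subsection{}\label{ssec:discs}
A \emph{real} symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of~$V$ identifies~$\fH$
with the space of symmetric complex matrices~$\Omega$ with $\mathrm{Im}\,\Omega>0$,
through the relations $b_k=\sum_j\Omega_{jk}a_j$ in the complex vector space $(V,J)$.
By a \emph{diagonal disc of rank}~$r\geq1$ we mean a subset of~$\fH$ that in some such
basis is given by
\begin{equation}\label{eq:disc}
D=\bigl\{\diag(\tau I_r,\;iI_{g-r}) \bigm| \mathrm{Im}\,\tau>0\bigr\}.
\end{equation}

Let $X$ be a Hodge locus, $J\in X$ and $0\neq Y\in T_JX$. We construct a diagonal disc
in~$X$ from these data. As $Y$ lies in $\mathfrak{sp}(V)$ and anticommutes with~$J$, it
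is self-adjoint for the inner product $\psi(v,Jw)$. Decompose
$V=V_+\oplus V_-\oplus V_0$ orthogonally according to the signs of its eigenvalues. Then
$J$ interchanges $V_+$ and~$V_-$ and preserves~$V_0$. In particular $Y$ has rank~$2r$,
where $r=\dim V_+$. From $J\in\fg$ and
\[
[Y,JY^n]=-2JY^{n+1}
\]
we get $JY^n\in\fg$ for all $n\geq0$. The projections $p_\pm$ onto~$V_\pm$ are
polynomials in~$Y$, so $\fg$ contains
\[
e=-Jp_-,\qquad f=Jp_+,\qquad h=[e,f]=p_+-p_-.
\]
Choose an orthonormal basis of~$V$ of the form $a_j$, $b_j=Ja_j$, with $a_j\in V_+$ for
$j\leq r$ and $a_j\in V_0$ for $j>r$. This basis is symplectic, and $eb_j=a_j$,
$fa_j=b_j$ for $j\leq r$. So $e,f,h$ span the Lie algebra of the group
$L\cong\SL_2(\mR)$ that acts diagonally on the $r$ planes $\mR a_j+\mR b_j$
($j\leq r$) and trivially on~$V_0$. We have $L\subset G(\mR)^+$, and the orbit
$L\cdot J\subset X$ is the disc~\eqref{eq:disc}.

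\begin{lemma}\label{lem:rank}
A Hodge locus~$X$ with $\dim(X)\geq2$ contains a diagonal disc of rank~$\geq2$.
\end{lemma}

\begin{proof}
Otherwise every nonzero $Y\in T_JX$ has rank~$2$. Its image is then a complex line~$P$
in $(V,J)$, and $Y$ is an antilinear endomorphism of~$P$, extended by zero
on~$P^\perp$. For fixed~$P$ these maps form a space of real dimension~$2$, so there are
$Y,Y'\in T_JX$ with different images $P$ and~$P'$. As $P\cap P'=0$, the kernel of $Y+Y'$
is $(P+P')^\perp$. Thus $Y+Y'$ has rank~$4$, a contradiction.
\end{proof}

\section{Special subvarieties that are not complete}

\subsection{}\label{ssec:groups}
We use two standard facts about a connected reductive $\mQ$-group~$G$.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item\label{G1} If $G$ contains no nontrivial $\mQ$-split torus, the quotient
of~$G(\mR)$ by an arithmetic subgroup is compact (\cite{Borel}, \S8).
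\item\label{G2} Every split torus of~$G_\mR$ is inverted by some Cartan involution, and
all Cartan involutions are conjugate under~$G(\mR)^+$ (\cite{Mostow}; \cite{Satake},
Chapter~I, \S4).
\end{enumerate}

\begin{proposition}\label{prop:cusp}
If $X$ is a minimal Hodge locus and $\pi(X)$ is not complete, then $\dim(X)=1$.
\end{proposition}

\begin{proof}
By~\ref{G1}, $G$ has a nontrivial cocharacter over~$\mQ$. Its derivative $Y\in\fg$ is
diagonalizable over~$\mQ$, and by~\ref{G2} it anticommutes with some $J\in X$.
Apply~\ref{ssec:discs} to $(J,Y)$. The spaces $V_+$, $V_-$, $V_0$ and the element~$h$
are defined over~$\mQ$.

We first arrange that $e$ is rational too. It lies in
$\fu=\{N\in\fg\mid[h,N]=2N\}$, a space defined over~$\mQ$, on which the centralizer~$Z$
of~$h$ in~$G(\mR)^+$ acts. Let $N\in\fu$. Then $[N,f]\in\Lie(Z)$, and $[N,e]=0$ because
$4$ is not an eigenvalue of~$\mathrm{ad}(h)$. The Jacobi identity gives
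$[[N,f],e]=2N$. Hence $[\Lie(Z),e]=\fu$, so the $Z$-orbit of~$e$ is open in~$\fu$ and
contains a rational point. Conjugating $(J,Y)$ by an element of~$Z$ does not change
$V_+$, $V_-$ or~$V_0$, so we may assume that $e$ is rational. Then so is~$f$, which is
the inverse of $e\colon V_-\to V_+$ extended by zero.

Now $L$ is defined over~$\mQ$, and so is the centralizer $K\cong\SO_2$ of $f-e$ in~$L$.
The Lie algebras of $L\times\Sp(V_0)$ and $K\times\Sp(V_0)$ both contain~$J$, since
$J=f-e$ on $V_+\oplus V_-$. The orbits of~$J$ under these groups are therefore Hodge
loci. They are
\[
X_1=\bigl\{\diag(\tau I_r,\Omega')\bigm|\mathrm{Im}\,\tau>0,\ \Omega'\in\fH(V_0)\bigr\}
\qquad\text{and}\qquad X_0=\{\tau=i\}\subset X_1 .
\]
As $X\cap X_1$ contains the disc~$D$, property~(M) gives $X\subset X_1$. So $\tau$ is a
nonconstant holomorphic function on~$X$. Its fibre $X\cap X_0$ contains~$J$ and is
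discrete, again by~(M). Hence $\dim(X)=1$.
\end{proof}

\section{Diagonal discs in the Torelli locus}

\subsection{}\label{ssec:Teich}
From now on $g\geq3$. Let $\Ug\subset\Tg^\circ$ be the open subset of Jacobians of
non-hyperelliptic curves, and let $\Teich_g$ be the Teichm\"uller space. We need three
classical results.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item\label{T1} (Global and local Torelli; see~\cite{OS}.) The period map
$\Teich_g\to\fH$ restricts to an unramified covering of complex manifolds from the
non-hyperelliptic locus onto~$\pi^{-1}(\Ug)$.
\item\label{T2} (Royden~\cite{Royden}.) If $t\mapsto C_t$ is a holomorphic map from the
unit disc to~$\Teich_g$, its derivative at~$0$ is represented by a Beltrami
differential~$\mu$ on~$C_0$ with $\|\mu\|_\infty\leq1$.
\item\label{T3} (Riemann; Ahlfors--Rauch, see~\cite{Ahlfors}.) In this situation, let
$\Omega(t)$ be the period matrix of~$C_t$ in a symplectic basis $a_j,b_j$ of
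$H_1(C_0,\mR)$, and let $\omega_j=w_j\,dz$ be the holomorphic $1$-forms on~$C_0$ with
$\int_{a_k}\omega_j=\delta_{jk}$. Then, with $z=x+iy$ a local coordinate,
\[
\mathrm{Im}\,\Omega_{jj}(0)=\int_{C_0}|w_j|^2\,dx\,dy,\qquad
\Omega_{jj}'(0)=-2i\int_{C_0}\mu\,w_j^2\,dx\,dy .
\]
\end{enumerate}
The formulas in~\ref{T3} are usually stated for integral bases, but integrality plays no
role. In any real symplectic basis the bilinear relations identify the left hand sides
with $\frac i2\int\omega_j\wedge\bar\omega_j$ and $\int\omega_j\wedge\dot\omega_j$.
Here $\dot\omega_j$ is the derivative of the cohomology class of the normalized form
on~$C_t$, and its image in~$H^{0,1}(C_0)$ is the class of $\mu w_j\,d\bar z$.

\begin{proposition}\label{prop:disc}
No diagonal disc of rank~$\geq2$ is contained in~$\pi^{-1}(\Ug)$.
\end{proposition}

\begin{proof}
Suppose the disc~\eqref{eq:disc}, with $r\geq2$, lies in~$\pi^{-1}(\Ug)$. Parametrize it
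by $\tau=i(1-t)/(1+t)$ with $|t|<1$. By~\ref{T1} it lifts to a holomorphic map
$t\mapsto C_t$ to~$\Teich_g$. Take $\mu$ as in~\ref{T2}. For $j=1,2$ we have
$\Omega_{jj}(0)=i$ and $\Omega_{jj}'(0)=-2i$, so \ref{T3} reads
\[
\int_{C_0}\mu\,w_j^2\,dx\,dy=1=\int_{C_0}|w_j|^2\,dx\,dy .
\]
Since $|\mu|\leq1$, this forces $\mu w_j^2=|w_j|^2$ almost everywhere. Dividing the two
equalities, we find that the meromorphic function $(\omega_1/\omega_2)^2$ is
real-valued, hence constant. But $\omega_1$ and~$\omega_2$ are linearly independent.
\end{proof}

\section{Proof of the main result}

\subsection{}
Recall that $\Tg^\circ$ is open in~$\Tg$, and that $\Tg\setminus\Tg^\circ$ consists of
the points of~$\Tg$ that are decomposable as principally polarized abelian varieties
(\cite{MO}, Section~1). Recall also that the hyperelliptic locus
$\Tg^\circ\setminus\Ug$ is affine.

\begin{proposition}\label{prop:complete}
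Let $X$ be a minimal Hodge locus such that $S=\pi(X)$ is complete and satisfies
\textup{(ST)}. Then $\dim(S)\leq2$.
\end{proposition}

\begin{proof}
The decomposable points of~$\fH$ form a countable union of Hodge loci
$\fH(V')\times\fH(V'')$, indexed by the nontrivial orthogonal splittings
of~$(\mZ^{2g},\psi)$. None of these contains~$X$. By~(M), the closed algebraic subset
$S\setminus\Tg^\circ$ is countable, hence finite. It follows that the projective variety
$S\setminus\Ug$ has dimension~$\leq1$. Indeed, otherwise general hyperplane sections
would cut out in it a complete curve missing this finite set, and that curve would lie
in the affine variety $\Tg^\circ\setminus\Ug$. As $\pi$ has discrete fibres, the
analytic set $B=X\setminus\pi^{-1}(\Ug)$ also has dimension~$\leq1$.

Suppose $\dim(X)\geq3$. Then $B$ is a countable union of submanifolds of real
codimension~$\geq4$ in~$X$. By Lemma~\ref{lem:rank} there is a diagonal disc
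$D\subset X$ of rank~$\geq2$. The action map $G(\mR)^+\times D\to X$ is a submersion,
because $G(\mR)^+$ is transitive on~$X$. So the preimage of~$B$ is a countable union of
manifolds of real dimension at most $\dim(G)+2-4$, and its projection to~$G(\mR)^+$ has
measure zero. For $\gamma$ outside this projection, $\gamma D$ is a diagonal disc of
rank~$\geq2$ in~$\pi^{-1}(\Ug)$. This contradicts Proposition~\ref{prop:disc}.
\end{proof}

\subsection{} \emph{Proof of the Main Theorem.}
By the hypothesis and Torelli's theorem, $\Tg^\circ$ contains infinitely many CM points.
Their Zariski closure has a component of positive dimension, which satisfies~(ST)
by~\cite{Tsimerman}. Among the Hodge loci whose image satisfies~(ST), choose one, $X$,
of least dimension.

Moonen's argument shows that $X$ is minimal. Namely, let $X'\subsetneq X$ be a Hodge
locus of positive dimension. For $\gamma\in G(\mQ)\cap G(\mR)^+$, the translate
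$\gamma X'\subset X$ is again a Hodge locus. These~$\gamma$ are dense in~$G(\mR)^+$ by
real approximation, so some $\gamma X'$ meets the nonempty open subset
$X\cap\pi^{-1}(\Tg^\circ)$ of~$X$. Its image satisfies~(ST), although
$\dim(X')<\dim(X)$. This is contrary to the choice of~$X$.

Put $S=\pi(X)$. If $S$ is not complete, it is a curve by Proposition~\ref{prop:cusp}. If
$S$ is complete, it is a curve or a surface by Proposition~\ref{prop:complete}. So (1)
or~(2) holds. \qed

\end{document}
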